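\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\STDS}{\textsc{Semitotal Dominating Set}}

\title{\Large\bfseries Semitotal Domination: A short proof and a faster algorithm\\ for graphs of bounded mim-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dominating set is semitotal if each of its vertices is at distance at most two from some other vertex of the set. Galby, Munaro and Ries proved that a minimum such set can be found in $O(n^{4+6w})$ time, given an $n$-vertex graph and a decomposition tree of mim-width $w$. They transform the graph, bound the mim-width of the result and then call an algorithm for \textsc{Total Dominating Set}.

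We give a short, self-contained proof of their theorem, with running time $O(n^{3+6w})$. It works in the input graph and rests on one observation: the at most $2w$ vertices of a solution that account for domination across a cut also take care of the distance-two condition across that cut, except possibly for themselves. A refinement of the algorithm runs in $O(n^{3+3w})$ time.
\end{abstract}

\section{Introduction}

Let $G$ be a graph without isolated vertices. A set $D\subseteq V(G)$ is \emph{dominating} if every vertex outside $D$ has a neighbour in $D$. A \emph{witness} for a vertex $v$ is a vertex other than $v$ at distance at most two from $v$. A dominating set $D$ is a \emph{semitotal dominating set}, or \emph{semi-TD-set}, if every vertex of $D$ has a witness in $D$. The problem \STDS{} asks for a semi-TD-set of minimum size.

The notion is due to Goddard, Henning and McPillan~\cite{GHM}, who proved the problem $\mathsf{NP}$-hard. Henning and Pandey~\cite{HP} showed that it stays hard on planar, split and chordal bipartite graphs, and solved it on interval graphs. Galby, Munaro and Ries~\cite[Section~5]{GMR} then obtained the following general result: \emph{given $G$ and a decomposition tree of $G$ of mim-width $w$, \STDS{} can be solved in $O(n^{4+6w})$ time.} This theorem is the subject of the present paper.

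The proof in~\cite{GMR} builds a graph $G'$ on $2n$ vertices containing the square of $G$, and shows that a minimum total dominating set of $G'$ yields a minimum semi-TD-set of $G$. A case analysis of induced matchings then shows that the mim-width at most doubles, in analogy with a theorem of Jaffke, Kwon, Str{\o}mme and Telle~\cite{JKST} on graph powers. The problem on $G'$ is finally solved by the dynamic programming of Bui-Xuan, Telle and Vatshelle~\cite{BTV} over neighbourhood equivalence classes, whose number is bounded by Belmonte and Vatshelle~\cite{BV}. A second route was found by Bergougnoux, Dreier and Jaffke~\cite{BDJ}, who express the problem in their distance neighbourhood logic (see also~\cite{GM}). The formula takes one line, but it relies on their model-checking theorem, which gives time $n^{O(w)}$.

In Section~\ref{sec:exchange}, we prove an exchange lemma for a single cut. It says that the part of a semi-TD-set on one side may be replaced by any set passing a certain test, and that $O(n^{2w})$ tests suffice for all semi-TD-sets.

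In Section~\ref{sec:mim}, we deduce the theorem of Galby, Munaro and Ries. The algorithm forms all unions of the sets kept at the two children of a node, and keeps a smallest one for each test. The proof needs no auxiliary graph, no bound on the width of a graph power and no equivalence classes, and it uses no earlier result as a black box.

In Section~\ref{sec:fast}, which is not needed for that proof, we lower the running time to $O(n^{3+3w})$. For comparison, the bound that~\cite{BV,BTV} give for \textsc{Dominating Set} itself is $O(n^{4+3w})$; see~\cite{JKST}.

Several of our ingredients are known. Lemma~\ref{lem:bv} is from~\cite{BV}, and we repeat its proof. Describing a partial solution by small sets on both sides of a cut goes back to~\cite{BTV}, as does the idea in Section~\ref{sec:fast} of enumerating three such sets at a node. Pruning a family of partial solutions to a representative subfamily is a standard technique~\cite{BCKN}, used for mim-width in~\cite{BK,BDJ}. The closest in form to our algorithm are those of Bergougnoux, Korhonen and Razgon~\cite{BKR} for \textsc{Independent Set} and \textsc{Feedback Vertex Set}, which keep best partial solutions compatible with small guessed vertex sets. Our contribution is Lemma~\ref{lem:witness} and its use: it reduces the cost of the witness condition to one bit for each guessed vertex.

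\section{Preliminaries}\label{sec:prel}

Throughout, $G=(V,E)$ is a finite simple graph with $n\geq 2$ vertices. We assume that no vertex is isolated, as otherwise there is no semi-TD-set. In particular, $V$ is a semi-TD-set.

\medskip
\textbf{Neighbourhoods and cuts.} We write $N(v)$ for the set of neighbours of $v$, and set $N[v]=N(v)\cup\{v\}$ and $N(X)=\bigcup_{x\in X}N(x)$. A set $P$ \emph{dominates} a set $A$ if $A\subseteq P\cup N(P)$. Each $A\subseteq V$ defines a \emph{cut} with \emph{sides} $A$ and $\overline A=V\setminus A$. An edge \emph{crosses} the cut if its ends are on opposite sides. We denote by $\mathrm{mim}(A)=\mathrm{mim}(\overline A)$ the maximum size of an induced matching in the bipartite graph formed by the crossing edges.

\medskip
\textbf{Mim-width.} A \emph{decomposition tree} $(T,\delta)$ of $G$ consists of a tree $T$ of maximum degree at most $3$ and a bijection $\delta$ from $V$ to the leaves of $T$. Deleting an edge of $T$ splits the leaves in two and so defines a cut of $G$. The \emph{mim-width} $w$ of $(T,\delta)$ is the largest value of $\mathrm{mim}$ on these cuts~\cite{Vat}. Since $G$ has an edge, $w\geq1$. We may assume that $w$ is known: trying all sets of $1,2,\dots,w+1$ edges at each cut finds it in $O(n^{3+2w})$ time.

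We suppress the nodes of degree $2$ in $T$, subdivide one edge and take the new node as the root. This gives a binary tree with $2n-1$ nodes. For a node $t$, let $A_t$ be the set of vertices mapped to leaves of the subtree rooted at $t$. Then $\mathrm{mim}(A_t)\leq w$ for every $t$, and $A_t=V$ at the root.

\section{The exchange lemma}\label{sec:exchange}

In this section, $A\subseteq V$ is a set with $\mathrm{mim}(A)\leq w$.

\begin{lemma}[Belmonte and Vatshelle~\cite{BV}]\label{lem:bv}
Every $X\subseteq A$ has a subset $R$ with $|R|\leq w$ and $N(R)\setminus A=N(X)\setminus A$.
\end{lemma}

\begin{proof}
Take $R\subseteq X$ inclusion-wise minimal with $N(R)\setminus A=N(X)\setminus A$. Each $r\in R$ then has a neighbour $p_r\in\overline A$ adjacent to no other vertex of $R$. The edges $rp_r$ form an induced matching in the graph of crossing edges, so $|R|\leq w$.
\end{proof}

Call $S\subseteq D$ a \emph{core} of $D$ at $A$ if $|S|\leq 2w$ and every vertex of $G$ that has a neighbour in $D$ across the cut has a neighbour in $S$. Every $D\subseteq V$ has a core: apply Lemma~\ref{lem:bv} to $D\cap A$ and, with the sides swapped, to $D\setminus A$, and take the union. Although a core is defined in terms of neighbours only, it also supplies witnesses.

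\begin{lemma}\label{lem:witness}
Let $S$ be a core of $D$ at $A$. If $v\in D\setminus S$ has a witness $y\in D$ across the cut, then $v$ has a witness in $S$.
\end{lemma}

\begin{proof}
Take a path of length at most two from $v$ to $y$. Each of its edges can be written as $xu$ with $x\in\{v,y\}\subseteq D$ and $u\in N[v]$, and one such edge crosses the cut. For that edge, $u$ has a neighbour $s\in S$. Then $s$ is at distance at most two from $v$, and $s\neq v$ because $v\notin S$.
\end{proof}

The vertices of the core are not covered by Lemma~\ref{lem:witness}, so we simply record which of them are still waiting for a witness.

\begin{definition}\label{def:fit}
A \emph{state} is a pair $(S,W)$ with $W\subseteq S\subseteq V$ and $|S|\leq 2w$. A set $X$ \emph{fits} $(S,W)$ at $A$ if
\begin{itemize}
\item $S\cap A\subseteq X\subseteq A$;
\item $X\cup S$ dominates $A$;
\item every vertex of $(X\cup S)\setminus W$ has a witness in $X\cup S$.
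\end{itemize}
\end{definition}

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $D$ be a semi-TD-set, let $S$ be a core of $D$ at $A$, and let $W$ be the set of vertices of $S$ with no witness in $(D\cap A)\cup S$. Then $D\cap A$ fits $(S,W)$ at $A$, and $(D\setminus A)\cup X$ is a semi-TD-set for every $X$ that fits $(S,W)$ at $A$.
\end{lemma}

\begin{proof}
Put $P=(D\cap A)\cup S$ and $P'=(D\setminus A)\cup S$. A vertex of $A$ not dominated by $D\cap A$ has a neighbour in $D\setminus A$, hence one in $S$. A vertex of $P\setminus S$ with no witness in $D\cap A$ has one in $D\setminus A$, hence one in $S$ by Lemma~\ref{lem:witness}. So $P$ dominates $A$ and every vertex of $P\setminus S$ has a witness in $P$. By the choice of $W$, it follows that $D\cap A$ fits $(S,W)$.

Symmetrically, $P'$ dominates $\overline A$ and every vertex of $P'\setminus S$ has a witness in $P'$. Every vertex of $W$ has a witness in $P'$ as well, since it has one in $D$ but none in $P$.

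Now let $X$ fit $(S,W)$. As $S\cap A\subseteq X$, we have $(D\setminus A)\cup X=P'\cup(X\cup S)$. This set dominates both sides of the cut. Each of its vertices lies either in $(P'\setminus S)\cup W$, and has a witness in $P'$, or in $(X\cup S)\setminus W$, and has a witness in $X\cup S$.
\end{proof}

\section{Graphs of bounded mim-width}\label{sec:mim}

We can now prove the theorem of~\cite{GMR}, with a factor $n$ to spare. All constants hidden by the $O$-notation are independent of $w$.

\begin{theorem}\label{thm:main}
Given a graph $G$ and a decomposition tree of $G$ of mim-width $w$, a minimum semi-TD-set of $G$ can be found in $O(n^{3+6w})$ time.
\end{theorem}

\begin{proof}
We compute a family $\mathcal F_t$ of subsets of $A_t$ for every node $t$, from the leaves up.
\begin{itemize}
\item If $t$ is a leaf, let $\mathcal F_t=\{\varnothing,A_t\}$.
\item If $t$ has children $t_1$ and $t_2$, let $\mathcal C_t=\{X_1\cup X_2: X_1\in\mathcal F_{t_1},\,X_2\in\mathcal F_{t_2}\}$. For each state, put into $\mathcal F_t$ one smallest member of $\mathcal C_t$ that fits it at $A_t$, if there is any.
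\end{itemize}
We claim that \emph{for every node $t$ and every minimum semi-TD-set $D$, there is $X\in\mathcal F_t$ such that $(D\setminus A_t)\cup X$ is a minimum semi-TD-set.}

At a leaf, take $X=D\cap A_t$. Otherwise, apply the claim inductively to $t_1$ and $D$, and then to $t_2$ and the resulting set. We get a minimum semi-TD-set $D'$ with $D'\setminus A_t=D\setminus A_t$ and $D'\cap A_t\in\mathcal C_t$. Consider the state that Lemma~\ref{lem:exchange} associates with a core of $D'$ at $A_t$. As $D'\cap A_t$ fits it, the algorithm keeps a set $X$ that fits it and has $|X|\leq|D'\cap A_t|$. By the same lemma, $(D\setminus A_t)\cup X$ is a semi-TD-set, and its size is at most $|D'|$. This proves the claim.

At the root $A_t=V$, so $\mathcal F_t$ contains a minimum semi-TD-set. We output a smallest semi-TD-set in this family.

The number of states is at most
\[
\sum_{i=0}^{2w}2^i\binom ni\leq n^{2w}\sum_{i\geq0}\frac{2^i}{i!}=e^2n^{2w}.
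\]
Hence $|\mathcal F_t|=O(n^{2w})$ and $|\mathcal C_t|=O(n^{4w})$. Once the pairs of vertices at distance at most two have been found, in $O(n^3)$ time, one set can be tested against one state in $O(n^2)$ time. Each of the $2n-1$ nodes therefore takes $O(n^{4w}\cdot n^{2w}\cdot n^2)$ time.
\end{proof}

\section{Halving the exponent}\label{sec:fast}

The algorithm above in effect tries all triples of states at a node and its two children. We now show that the three states can be taken to involve only $3w$ vertices in total.

\begin{theorem}\label{thm:fast}
Given a graph $G$ and a decomposition tree of $G$ of mim-width $w$, a minimum semi-TD-set of $G$ can be found in $O(n^{3+3w})$ time.
\end{theorem}

\begin{proof}
For each node $t$ and state $\sigma=(S,W)$, let $F_t(\sigma)$ be a smallest \emph{candidate} that fits $\sigma$ at $A_t$; it is undefined if there is none. At a leaf, the candidates are $\varnothing$ and $A_t$. At a node with children $t_1$ and $t_2$, they are the unions $F_{t_1}(S_1,W_1)\cup F_{t_2}(S_2,W_2)$ of defined entries with $|S\cup S_1\cup S_2|\leq3w$. We output the entry of $(\varnothing,\varnothing)$ at the root. If defined, it is a semi-TD-set by Definition~\ref{def:fit}.

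A triple of states is determined by the set $S\cup S_1\cup S_2$ and at most $3^3$ choices for each vertex of this set. So we enumerate at most $\sum_{i\leq 3w}27^i\binom ni=O(n^{3w})$ triples at each node. With the tables stored in tries, each triple takes $O(n^2)$ time, which gives the stated bound.

For correctness, fix a minimum semi-TD-set $D$. We choose sets $R_t\subseteq D\cap A_t$ and $Q_t\subseteq D\setminus A_t$ of size at most $w$, both empty at the root. At the other nodes we first choose $R_t$ from the leaves up, applying Lemma~\ref{lem:bv} to $D\cap A_t$ if $t$ is a leaf and to $R_{t_1}\cup R_{t_2}$ otherwise. Then, from the root down, we obtain $Q_{t_1}$ by applying the lemma to the subset $Q_t\cup R_{t_2}$ of $\overline{A_{t_1}}$, and $Q_{t_2}$ symmetrically. By induction along these two passes,
\[
N(R_t)\setminus A_t=N(D\cap A_t)\setminus A_t
\qquad\text{and}\qquad
N(Q_t)\cap A_t=N(D\setminus A_t)\cap A_t .
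\]
Thus $S_t=R_t\cup Q_t$ is a core of $D$ at $A_t$. Let $\sigma_t=(S_t,W_t)$ be the state given by Lemma~\ref{lem:exchange}, so that $D\cap A_t$ fits $\sigma_t$. At the root $\sigma_t=(\varnothing,\varnothing)$, so it suffices to prove by induction that $F_t(\sigma_t)$ is defined and has size at most $|D\cap A_t|$.

At a leaf, $D\cap A_t$ is itself a candidate. Let $t$ have children $t_1$ and $t_2$, and abbreviate the subscript $t_i$ to $i$. The set $Z=R_1\cup R_2\cup Q_t$ has size at most $3w$ and contains $S_t$, $S_1$ and $S_2$. Hence, with $X_i=F_i(\sigma_i)$, the set $X=X_1\cup X_2$ is a candidate for $\sigma_t$, and $|X|\leq|D\cap A_t|$. It remains to check that $X$ fits $\sigma_t$.

Put $P=X\cup S_t$. Since $R_i\subseteq X_i$, we have $S_t\cap A_t=R_t\subseteq X$ and $Z\subseteq P$. So $P$ contains both sets $X_i\cup S_i$ and therefore dominates $A_t$. Now let $v\in P\setminus W_t$. If $v\notin Z$, then $v\in X_i\setminus S_i$ for some $i$, and $v$ has a witness in $X_i\cup S_i\subseteq P$. Suppose that $v\in Z$. Then $v\in(D\cap A_t)\cup Q_t$ and, as $D\cap A_t$ fits $\sigma_t$, this set contains a witness $y$ for $v$. If $y\in Q_t\subseteq P$, we are done, so let $y\in D\cap A_i$.
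\begin{itemize}
\item If $v\in S_i$, then $y$ shows that $v\notin W_i$. So $v$ has a witness in $X_i\cup S_i\subseteq P$.
\item If $v\notin S_i$, then $v\notin A_i$, because $Z\cap A_i=R_i\subseteq S_i$. By Lemma~\ref{lem:witness}, $v$ has a witness in $S_i\subseteq P$.\qedhere
\end{itemize}
\end{proof}

\section{Concluding remarks and open problems}

Both proofs use only that the size of a set is additive over disjoint unions. Replacing size by weight throughout, they find a semi-TD-set of minimum weight with the same number of operations.

Lemma~\ref{lem:witness} depends on the fact that every edge of a path of length at most two contains an end of the path. This fails for the middle edge of a path of length three. We leave open whether time $n^{3w+O(1)}$ can be achieved for the variant in which witnesses may lie at distance up to three.

\end{document}
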